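# Routes to chaos, weak sensitivity and a continuum of Tsallis indices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the sensitivity to initial conditions at the onset of chaos for smooth one-dimensional maps with any number of critical points of any real orders, without using a renormalization fixed point. At every period doubling threshold, each Tsallis index $q<1$ close enough to 1 occurs. The initial conditions that realize it have Hausdorff dimension $(1-q)\log_2\frac1{1-q}+O(1-q)$, with the same leading term for all maps. As a consequence, an interval map has zero topological entropy exactly when sensitivity faster than every power of time is confined to a set of dimension zero. On period doubling and quasiperiodic attractors, the maximal sensitivity lies between two powers of time. For critical circle maps we obtain a growth law for every irrational winding number, which gives $q=1/2$ when the partial quotients diverge.

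## 1. Introduction

At the border between order and chaos the Lyapunov coefficient is zero, and nearby orbits separate according to power laws. These are often written as $q$-exponentials, $\exp_q(\lambda t)=[1+(1-q)\lambda t]^{1/(1-q)}$, so that growth like $t^s$ has index $q=1-1/s$ [2]. The renormalization group (RG) results reviewed by Baldovin [1] exhibit such laws for the period doubling, intermittency and golden mean routes. At the two aperiodic thresholds they concern special points of the attractor, observed along chosen subsequences of times, and they give a countable list of indices. They also require an RG fixed point, and so treat one universality class at a time.

Here we consider all times, all initial conditions in the basin, and general smooth maps. Let $\xi(x,t)$ be the sensitivity, and put
$$\gamma(x)=\limsup_{t\to\infty}\frac{\ln\xi(x,t)}{\ln t}.$$
Our main result is that, in the basin of any period doubling attractor and for all large $s$,
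$$\dim_H\{x:\gamma(x)=s\}=\frac{\log_2 s+O(1)}{s}. \tag{1}$$
The indices therefore fill an interval $[q_0,1)$. Unlike Feigenbaum's constants, the leading term of (1) depends neither on the orders of the critical points nor on their number. It follows that zero entropy alone forces the sensitivity to be bounded by a power of time almost everywhere.

We also study the largest sensitivity $\Xi(T)$ reached on the attractor up to time $T$. If the attractor contains a critical point of order $\zeta$, then $\Xi(T)$ grows at least like $T^{1-1/\zeta}$. For critical circle maps, $\ln\Xi(T)=2\ln T+O(n)$, where $n$ counts the continued fraction denominators of the winding number up to $T$.

Section 2 treats the dynamics on the attractors of the three routes. Section 3 treats the approach to the period doubling attractor and proves (1). We end with some remarks.

## 2. Routes to chaos: power laws without a fixed point

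Throughout, $f$ is a $C^1$ map of a compact interval $X$, or a $C^1$ homeomorphism of the unit circle. It has $m<\infty$ critical points, none at an endpoint, and is $C^3$ elsewhere. Near each critical point $c$,
$$|f(x)-f(c)|=|\phi(x)|^{\zeta_c},$$
where $\zeta_c>1$ is real and $\phi$ is a local $C^3$ diffeomorphism. The maps $1-\mu|x|^\zeta$ and the critical sine circle map belong to this class. For an attractor $\Lambda$ we set
$$\xi(x,t)=|Df^t(x)|,\qquad \Xi(T)=\max_{0\le t\le T}\ \max_{x\in\Lambda}\xi(x,t).$$
The letter $C$ denotes large constants depending only on $f$. We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ when both inequalities hold.

Power law fluctuations of $\xi$ at the Feigenbaum point were described by Anania and Politi [3] and by Hata, Horita and Mori [4]. Lyra and Tsallis [5] related the index to the extreme length scales of the attractor, an idea behind our lower bounds on $\Xi$. The families of $q$-exponentials were derived by Robledo and collaborators [6]. Grassberger and Scheunert [7] described orbits outside the attractor as descending through its gaps, and we use this picture. They found that the mean of $\xi$ grows like $t^{\mathrm{const}\cdot\ln t}$ and the mean of $\ln\xi$ like $\ln t$ (see also [8]). Rigorous derivative estimates near RG fixed points appear in [9].

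Away from fixed points, de Faria and Guarino [10] proved that the invariant measure has zero Lyapunov exponent. Arima [11] proved that $\xi=e^{o(t)}$ almost everywhere for infinitely renormalizable S-unimodal maps. For maps without critical points, there are the quadratic growth bounds of Polterovich and Sodin [12] and of Watanabe [13]. We know of no earlier result on the dimension in (1).

We need some standard distortion estimates. The local form of $f$ gives, for every interval $J$,
$$\sup_J|f'|\lesssim |f(J)|/|J|,\qquad |f(J)|\asymp|J|^{\zeta_c}\ \text{ if } c\in J. \tag{2}$$
It also gives $Sf(x)\le C-C^{-1}|x-c|^{-2}$ for the Schwarzian derivative.

Let $L,R$ be the components of $U\setminus J$, for intervals $J\Subset U$. We say that $J$ has *space* $\kappa$ in $U$ if $|L|,|R|\ge\kappa|J|$. A lower bound on the space is equivalent to an upper bound on the cross-ratio $D(U,J)=|J||U|/(|L||R|)$. If $f^k$ is a diffeomorphism on $U$ and $\Sigma=\sum_{j<k}|f^jU|$, then
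$$D(f^kU,f^kJ)\ge e^{-C\Sigma}D(U,J). \tag{3}$$
By the Koebe principle, the distortion of $f^k$ on $J$ is bounded in terms of $\Sigma$ and of the space of $f^kJ$ in $f^kU$. For both facts see [14, Ch. IV] and [15, 16].

In estimates near an attractor we may assume $f(\partial X)\subset\partial X$, by extending $f$ to a larger interval. Lemmas 1 and 2 and Eqs. (6)–(8) are versions of the known real bounds [14, 16]. We prove them in the form we need.

**Lemma 1.** *Let $J_j=f^jJ_0$, and let $J_k$ have space $\kappa$ in an open interval $U_k$. For $j<k$, let $U_j$ be the component of $f^{-1}U_{j+1}$ containing $J_j$. Suppose that no point lies in more than $\nu$ of the $U_j$. Then, with constants depending also on $\kappa$ and $\nu$, the interval $J_0$ has definite space in $U_0$, and*
$$\sup_J|Df^k|\lesssim|f^kJ|/|J|\quad\text{for every interval }J\subset J_0. \tag{4}$$
*If no $U_j$ with $j<k$ contains a critical point, then $f^k$ has bounded distortion on $J_0$.*

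*Proof.* Split $f^k$ into at most $\nu m$ single steps at which $U_j$ contains a critical point, and the diffeomorphic stretches between them. Along a stretch, (3) pulls back the space and Koebe bounds the distortion.

At a critical step, let $L$ be a component of $U_j\setminus J_j$. Its image joins $J_{j+1}$ to $\partial U_{j+1}$, so $|fL|\gtrsim|J_{j+1}|$. Applying (2) to $L\cup J_j$ gives $|fL|\lesssim|L|\,|fL|/|J_j|$, so the space is again pulled back. Each of the boundedly many factors satisfies (4), and hence so does their composition. ∎

### 2.1 Pitchfork and tangent bifurcations

Suppose that the orbit of $x$ converges to a cycle of period $p$. If the multiplier has modulus greater than one, the orbit must land on the cycle, and there are only countably many such $x$. If the modulus is less than one, then $\xi\to0$.

At pitchfork and tangent bifurcations the modulus is one. Then $g=f^{2p}$ is increasing near each point of the cycle, and a late iterate $y$ of $x$ is either fixed by $g$ or converges monotonically. In the second case the intervals between successive points $g^ky$ are disjoint. Since $\ln g'$ is Lipschitz there,
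$$Dg^k(y)\le \mathrm{const}\cdot|g^{k+1}y-g^ky|/|gy-y|.$$
Thus, *apart from countably many initial conditions, orbits converging to a cycle have bounded sensitivity.*

### 2.2 Period doubling onset of chaos

A *doubling attractor* is a set $\Lambda=\bigcap_nE_n$, where $E_0\supset E_1\supset\cdots$, each $E_n$ is a cycle of $p_n=2^np$ disjoint closed intervals, and the lengths of these intervals tend to zero. This includes the thresholds inside the periodic windows of the logistic map.

The set $\Lambda$ is a minimal Cantor set. It contains a critical point, since otherwise $f^{p_n}$ would be monotone on the intervals of a deep level, and all their orbits would tend to cycles.

Discard the first few levels, so that every critical point in $E_0$ belongs to $\Lambda$. Then replace each interval of $E_n$ by the convex hull of its part in $\Lambda$. Call these hulls $K_n(i)$, with $i$ modulo $p_n$ and $K_{n+1}(i)\subset K_n(i)$. The extrema of $f$ on a hull are attained in $\Lambda$, so we may label them with $fK_n(i)=K_n(i+1)$.

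**Lemma 2.** *Inequality (4) holds for all $J\subset K_n(i)$ and $k\le p_n$. Moreover, $|K_{n+1}(i)|\asymp|K_n(i)|$.*

*Proof.* Call an open interval $U\supset K_n(i)$ *isolating* if it contains no other hull of level $n$. Pullbacks of isolating intervals along the cycle are isolating. Isolating intervals of distinct hulls cover any point at most three times.

The shortest hull has space $1/2$ in an isolating interval. By Lemma 1, every hull has definite space in one. A second application of Lemma 1 gives (4).

Put $\beta(i)=|K_{n+1}(i)|/|K_n(i)|$. By (4), $\beta(i+k)\lesssim\beta(i)$ for $k\le2p_n$, so all the $\beta(i)$ are comparable. If $c\in K_{n+1}(i)$, then (2) gives $\beta(i+1)\asymp\beta(i)^{\zeta_c}$. Hence $\beta\gtrsim1$. ∎

In particular $|K_n(i)|\gtrsim C^{-n}$, and
$$\xi(x,t)\lesssim C^n\qquad(x\in E_n,\ t\le p_n). \tag{5}$$
This bounds $\Xi$ by a power of $T$.

For a lower bound, let $p_n\le T<p_{n+1}$. Let $\ell$ be the length of the hull of level $n$ containing a critical point of $\Lambda$ of order $\zeta$. The next hull has length $\asymp\ell^\zeta$, and the shortest one has length $\lesssim1/T$. Each is mapped onto the critical hull in fewer than $p_n$ steps. So for some $i$ and some $k<p_n$,
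$$|K_n(i+k)|/|K_n(i)|\gtrsim\max(T\ell,\ell^{1-\zeta})\ge T^{1-1/\zeta}.$$

To realize this ratio on $\Lambda$, fix $h$ with $2^h>3m$. For each of the $2^h$ hulls of level $n+h$ inside $K_n(i)$, pull back an isolating interval with definite space around its $k$-th image. The pullbacks surround distinct hulls, so one of these chains contains no critical point. On the corresponding hull $f^k$ has bounded distortion. By Lemma 2, its derivative there is comparable to the ratio above. We have proved:

**Theorem 1.** *If a doubling attractor contains a critical point of order $\zeta$, then $T^{1-1/\zeta}\lesssim\Xi(T)\lesssim T^C$. Hence a $q$-exponential envelope must have $-1/(\zeta-1)\le q<1$.*

### 2.3 Quasiperiodic onset of chaos

Now let $f$ be a circle homeomorphism with $m\ge1$ and irrational winding number $w=[a_1,a_2,\dots]$, and let $\Lambda$ be the whole circle. The denominators of $w$ satisfy $Q_{n+1}=a_{n+1}Q_n+Q_{n-1}$. Put $F_n=f^{Q_n}$. Let $I_n(x)$ be the short arc from $x$ to $F_nx$, and let $\ell_n(x)$ be its length.

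By Yoccoz's theorem [17, 15], $f$ is conjugate to a rotation. Thus $\max\ell_n\to0$, and:

- The arcs $I_n(f^jx)$, $0\le j<Q_{n+1}$, have disjoint interiors. With the arcs $I_{n+1}(f^jx)$, $0\le j<Q_n$, they cover the circle.
- Any $2Q_{n+1}$ consecutive arcs $I_n(f^jx)$ cover the circle.
- The arcs $I_n(F_n^kx)$, $0\le k<a_{n+1}$, are adjacent and lie in $I_{n-1}(F_{n-1}^{-1}x)$.

We work at levels $n\ge n_0$, with $n_0$ large. Lower levels affect only the constants.

Let $z$ minimize $\ell_n$, and put $J_j=I_n(f^jz)$. The arc $J_0$ has space 1 in $J_{-Q_n}\cup J_0\cup J_{Q_n}$. Apply Lemma 1 for $-6Q_{n+1}\le j\le0$. In this range, adjacent arcs are comparable and $Df^k\lesssim|J_{j+k}|/|J_j|$ on $J_j$.

For $y\in J_j$ and $j\le-2Q_n$ we have $I_n(y)\subset J_j\cup J_{j+Q_n}$ and $J_{j+Q_n}\subset I_n(y)\cup F_n(I_n(y)\cap J_j)$. Therefore $\ell_n(y)\asymp|J_j|$. The arcs with $-6Q_{n+1}\le j<-4Q_{n+1}$ cover the circle, so for every $x$
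$$\ell_n\asymp\ell_n(x)\ \text{ on }I_n(x),\qquad Df^k(x)\lesssim\frac{\ell_n(f^kx)}{\ell_n(x)}\quad(0\le k\le Q_{n+1}). \tag{6}$$

Put $r_n=\ell_n/\ell_{n-1}$, so that $r_n\lesssim1$. Integrating (6), taken at level $n-1$, over $I_n(x)$ gives
$$r_n(f^kx)\lesssim r_n(x)\qquad(0\le k\le Q_n). \tag{7}$$
At a critical point, $r_n(c)\asymp r_n(F_nc)\lesssim r_n(fc)\asymp r_n(c)^{\zeta_c}$. With (6) and (7), this yields
$$r_n\gtrsim1\ \text{ at all critical points and critical values of }F_n. \tag{8}$$

Where $r_n$ is small, $F_n$ is close to a tangent bifurcation. The next lemma is a version, valid at every base point, of Yoccoz's estimate for almost parabolic maps [18, App. B].

**Lemma 3.** *For every $x$ and $1\le b\le a_{n+1}$,*
$$DF_n^b(x)\lesssim b^2,\qquad \min_{0\le k<b}r_n(F_n^kx)\lesssim b^{-2}.$$

*Proof.* Take $L=\ell_{n-1}(x)$ as the unit of length, and orient the circle so that $F=F_n$ reads $y\mapsto y+\ell(y)$ with $\ell>0$. By (6), $|\ell'|\lesssim1$, and $r_n\asymp\ell$ on a neighborhood of $x$ of definite size.

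*Local shape.* Suppose $\ell(x)\le\delta^2$, where $\delta$ is a small constant. By (8), a neighborhood $V$ of $x$, of definite size independent of $\delta$, contains no critical value of $F$. We take $V$ inside two adjacent arcs of level $n-1$, so its first $Q_n$ preimages have bounded total length.

For small $\delta$, the map $F$ sends $Y=[x-2\delta,x+2\delta]$ into the middle third of $V$. Koebe therefore bounds its distortion on $Y$. Since $F(x+2\delta)-F(x)\ge\delta$, we obtain $F'\asymp1$ on $Y$.

Apply (6) at level $n-1$ to both factors of $F=f^{Q_n-j}\circ f^j$. In the original units, this gives $Df^j(y)\asymp\ell_{n-1}(f^jy)/L$ for $y\in Y$. Some $f^jy$ with $j<Q_n$ lies within $C\ell_{n-1}(f^jy)$ of a critical point. The chain rule for the Schwarzian then gives
$$L^2\,SF(y)\le C\sum_{j<Q_n}\ell_{n-1}(f^jy)^2-C^{-1}.$$
The sum is at most $\max\ell_{n-1}$, which is small. So, in the unit $L$, the function $u=(F')^{-1/2}$ satisfies $u''=-\tfrac12u\,SF\gtrsim1$ on $Y$.

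Since $u$ is convex and $u\asymp1$, we have $|\ell''|\lesssim1$ on $[x-\delta,x+\delta]$. Positivity of $\ell$ at $x\pm\ell(x)^{1/2}$ now forces $|\ell'(x)|\lesssim\ell(x)^{1/2}$. This bound is trivial when $\ell(x)>\delta^2$. Hence, everywhere,
$$|F_n'-1|\lesssim r_n^{1/2}. \tag{9}$$

Suppose next that $\ell(x)\le\epsilon^2$ and $u'(x)\ge-\epsilon$. Then $u(x+h)\ge1-C\epsilon+h^2/C$ for $0\le h\le\delta$. It follows that $\ell'(x+h)\le C\epsilon-h^2/C$, and so $\ell(x+\delta)<0$ if $\epsilon$ is a sufficiently small constant. This is impossible. Since $\ell''=-2u^{-3}u'$, we conclude that
$$\ell_n''\gtrsim1/\ell_{n-1}\quad\text{wherever }r_n\le\epsilon^2. \tag{10}$$

*Iteration.* Put $e_k=\ell_n(F^kx)/L\asymp r_n(F^kx)$. By (6) and (9), $e_{k+1}\asymp e_k$ and $e_{k+1}/e_k=1+O(e_k^{1/2})$. Hence $|e_{k+1}^{-1/2}-e_k^{-1/2}|\lesssim1$. Summing, and using $e_b\lesssim1$, gives $e_b/e_0\lesssim b^2$. The first claim follows from (6).

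For the second claim we may take $b$ large. Since $\sum_{k<b}e_k\lesssim1$, there is a run of $\gtrsim b$ consecutive arcs $I_n(F^kx)$ on which (10) applies. Let $e=\min_{k<b}e_k$, and let $y_0$ minimize $\ell$ on their union. Then $\ell(y)\gtrsim e+(y-y_0)^2$ there. Each arc contributes $\asymp1$ to $\int dy/\ell(y)$, so $b\lesssim e^{-1/2}$. ∎

Let $Q_n\le T<Q_{n+1}$. Every $t\le T$ can be written as $\sum_{j\le n}b_jQ_j$, with $b_j\le a_{j+1}$ and $b_n\le T/Q_n$. Lemma 3 and $a_1\cdots a_n\le Q_n$ give $\xi(x,t)\le C^nT^2$.

For the reverse bound, put $b=\lfloor T/Q_n\rfloor$ and start at $f^{-bQ_n}c$. Apply $F_n$ fewer than $b$ times to reach a point with $r_n\lesssim b^{-2}$. Then, for $j=n-1,\dots,n_0$ in turn, apply $F_j$ fewer than $a_{j+1}$ times to reach a point with $r_j\lesssim a_{j+1}^{-2}$. Call the final point $x$.

Fewer than $Q_j$ iterations of $f$ follow stage $j$. By (7), all the bounds therefore hold at $x$. Multiplying them, and using $Q_n\le2^na_1\cdots a_n$, gives $\ell_n(x)\le C^nT^{-2}$. Some $f^t$ with $t\le T$ maps $I_n(x)$ onto $I_n(c)$, whose length is at least $C^{-n}$ by (8). Thus $\Xi(T)\ge C^{-n}T^2$.

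Finally, put $\ell=\ell_n(c)$. One of the arcs $f^{-j}I_n(c)$, $0\le j\le T$, has length at most $1/T$, so $\Xi(T)\ge T\ell$. Also, $f^{Q_n-1}$ maps $fI_n(c)$, of length $\asymp\ell^{\zeta_c}$, onto an arc of length $\asymp\ell$. So $\Xi(T)\gtrsim\ell^{1-\zeta_c}$. Combining these bounds as in Section 2.2, and noting that $n\lesssim\ln T$, we obtain:

**Theorem 2.** *For a circle homeomorphism with irrational winding number and a critical point of order $\zeta$, we have $T^{1-1/\zeta}\lesssim\Xi(T)\lesssim T^C$. Moreover, as $T\to\infty$,*
$$\ln\Xi(T)=2\ln T+O(n),\qquad Q_n\le T<Q_{n+1}.$$
*If $(\ln Q_n)/n\to\infty$, in particular if $a_n\to\infty$, then $\Xi(T)=T^{2+o(1)}$ and $q=1/2$, whatever the critical orders.*

## 3. Approach to the attractor and the spectrum of indices

We return to a doubling attractor $\Lambda$, with basin $\mathcal B=\{x:\omega(x)=\Lambda\}$. Every orbit in $\mathcal B$ enters $E_0$. If it meets a critical point first, then $\gamma=-\infty$. Otherwise the entry map is a local diffeomorphism that preserves $\gamma$. It therefore suffices to study $E_0$.

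### 3.1 Descent through the gaps

Each $K_n(i)$ consists of two hulls of level $n+1$ and the open *gap* $G_n(i)$ between them, which we say has level $n$. Gaps contain no critical points, and their endpoints lie in $\Lambda$. So $f$ is a diffeomorphism on each gap, and its image contains every gap that it meets. Furthermore,
$$G_n(i+1)\subset fG_n(i)\subset K_n(i+1).$$
The first inclusion is an equality unless $K_n(i)$ contains a critical point. In particular, the level never decreases along an orbit.

A *cylinder* $P$ of duration $\tau$ is a nonempty set of points that visit prescribed gaps at times $0,\dots,\tau$. It is an interval, and $f^\tau$ maps it diffeomorphically onto the last gap.

For $G=G_n(i)$ and $F=f^{p_n}$, let $H_k=H_k(G)$ be the cylinder of points of $G$ that stay at level $n$ for $kp_n$ steps. We call $G^\circ=H_2$ the *core* of $G$. The core $P^\circ$ of a cylinder is the part mapped onto the core of its last gap. For example, $H_k^\circ=H_{k+2}$.

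**Lemma 4.** *After discarding finitely many levels, there is $\theta<1$ such that:*

(a) *$|G^\circ|$, $|G|$ and the distances from $G^\circ$ to the ends of $G$ are all $\asymp|K_n(i)|$.*

(b) *$D(G,H_k)\lesssim\theta^k$ for $k\ge2$, and $|H_k|\lesssim\theta^k|G|$ for all $k$.*

(c) *Every cylinder satisfies $\sum_{t\le\tau}|f^tP|\lesssim1$. If $G$ is its last gap, then $|Df^\tau|\asymp|G|/|P^\circ|$ on $P^\circ$.*

*Proof.* (a) An endpoint $e$ of $G$ lies in a hull of level $n+2$ adjacent to $G$. The point $F^2e$ lies in the other hull of level $n+2$ on the same side. By Lemma 2, its distance from $G$ is $\gtrsim|K_n(i)|$. Since $F^2G^\circ=G$ and $|DF^2|\lesssim1$ on $K_n(i)$, all the assertions follow.

(b) Let $l,r$ be the lengths of the components of $G\setminus H_2$. For $J\Subset H_2$,
$$\frac{D(G,J)}{D(H_2,J)}\le\frac{|H_2||G|}{(|H_2|+l)(|H_2|+r)}\le1-\frac{lr}{|G|^2}\le\theta_0<1.$$
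Applying (3) to $F^2:H_2\to G$ gives, for $k\ge2$,
$$D(G,H_{k+2})\le\theta_0\exp\Big(C\sum_j|G_n(j)|\Big)D(G,H_k).$$
All gaps are disjoint, so the sum tends to zero with $n$. The factor is therefore uniformly below 1 at deep levels. Finally, $|H_k|\le|G|\,D(G,H_k)$.

(c) Suppose that $f^tP$ lies in a gap $G'$ of level $n$, and that $t'\le\tau$ is the last time spent at this level. Then $f^tP\subset H_k(G')$, with $k=\lfloor(t'-t)/p_n\rfloor$. Different times give different pairs $(G',k)$. The sum is thus bounded by (b) and the disjointness of the gaps. Koebe and (a) give the derivative estimate. ∎

### 3.2 Upper bound on the dimension

Consider a cylinder $P$ of duration $\tau$ whose gaps all have level less than $N$. If it occupies level $n$ from time $t_n$ to time $t_n'$, put $k_n=\lfloor(t_n'-t_n)/p_n\rfloor$. Put $k_n=0$ for skipped levels. We need three estimates.

*Length.* Truncate the itinerary at $t_n$. In the resulting cylinder, the preimage of $H_{k_n}$ has relative length $\lesssim\theta^{k_n}$, by (3) and Lemma 4(b,c). This preimage contains the next truncation, or $P$ itself at the last level. Hence
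$$|P|\le C^N\theta^{k_0+\dots+k_{N-1}}. \tag{11}$$

*Derivative.* If $k_n\ge2$, the first $(k_n-2)p_n$ steps at level $n$ act on the core of $H_{k_n-2}$, so they have bounded distortion. At most $3p_n$ other steps start at this level, and Lemma 2 covers them. Thus $f^\tau$ is a composition of at most $4N$ maps, each satisfying (4) on the corresponding image of $P$. Therefore
$$\sup_P|Df^\tau|\le C^N/|P|. \tag{12}$$

*Number.* At most $C^N$ cylinders have a given sequence $(k_0,\dots,k_{N-1})$. Indeed:

- There are at most $2^N$ sets of visited levels and $p_N$ initial gaps.
- A jump from level $n$ to level $n'$ has at most $2^{n'-n}$ target gaps, giving at most $2^N$ choices in all.
- Jumps start only from hulls containing a critical point. Given $k_n$ and the entry gap, this leaves at most $m$ choices of $t_n'$, or at most $p_N$ choices at the last level.

Together with (11), this count gives, for $\sigma\ge1$,
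$$\sum_P|P|^{1/\sigma}\le C^N(1-\theta^{1/\sigma})^{-N}\le(C\sigma)^N. \tag{13}$$

Now suppose that $x\in E_0$ and $\gamma(x)\ge s$, with $s$ large. For infinitely many $N$ there is $t\in(p_{N-1},p_N]$ with $\xi(x,t)\ge t^{s-1}$. Let $\tau\le t$ be the last time at which the orbit is outside $E_N$. By (5), such a time exists, and the steps after it contribute at most $C^N$ to $\xi$.

By (12), for these $N\ge s$ the point $x$ lies in a cylinder with levels below $N$ and
$$|P|\le2^{-\sigma N},\qquad\sigma=s-A,$$
where $A$ depends only on $f$. For $d>1/\sigma$, (13) shows that these short cylinders satisfy
$$\sum|P|^d\le2^{-N(\sigma d-1)}(C\sigma)^N.$$
This is summable over $N$ when $\sigma d>\log_2(2C\sigma)$. The points in question lie in infinitely many of these covers, so
$$\dim_H\{x\in\mathcal B:\gamma(x)\ge s\}\le\frac{\log_2s+C}{s}. \tag{14}$$

### 3.3 Orbits with a prescribed index

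We now control the sensitivity by choosing how long an orbit waits at each level. Write
$$K_n=K_n(0),\quad G_n=G_n(0),\quad F=f^{p_n},\quad\Delta_n=\max_i|K_n(i)|.$$
By Lemma 2, $\Delta_{n+1}\asymp\Delta_n\gtrsim C^{-n}$.

The inverse branch $F^{-2}:G_n\to G_n^\circ$ has a fixed point $z_n$, which lies in every $H_k$. Put $\lambda_n=|DF^2(z_n)|$. By Lemma 4(c),
$$|DF^{2j}|\asymp\lambda_n^j\asymp|G_n|/|H_{2j+2}|\quad\text{on }H_{2j+2}. \tag{15}$$
Lemma 4(b) and Lemma 2 then give $\theta^{-2}\le\lambda_n\le C$.

Let $e$ be the endpoint of $G_n$ in $K_{n+1}$. As in the proof of Lemma 4(a), $F^2e$ lies beyond $G_{n+1}$. Since $F^2G_n\supset G_n$, it follows that $F^2G_n\supset G_{n+1}$. We can therefore fix a cylinder $R_n\subset G_n\setminus H_2$ that $F^2$ maps onto $G_{n+1}$. The cylinders
$$R_{n,k}=H_{2k}\cap F^{-2k}R_n\subset H_{2k}\setminus H_{2k+2},\qquad k\ge1,$$
are disjoint, lie in $G_n^\circ$, and are mapped onto $G_{n+1}$ by $F^{2k+2}$.

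Lemmas 2 and 4(c) give $|DF^4|\asymp1$ on $R_{n,1}^\circ$. With (15), this yields
$$|DF^{2k+2}|\asymp\lambda_n^k\quad\text{on }R_{n,k}^\circ. \tag{16}$$

Given integers $k_n\ge2$, concatenate the itineraries of $R_{0,k_0},\dots,R_{N-1,k_{N-1}}$. This defines a cylinder $P_N$, mapped onto $G_N$ at time $\tau_N=\sum_{n<N}(2k_n+2)p_n$. We have $P_{N+1}\subset P_N^\circ\Subset P_N$.

Define $W_N=\Delta_N/|P_N^\circ|$. By Lemma 4(a,c),
$$\xi(x,\tau_N)\asymp W_N|K_N|/\Delta_N\quad\text{on }P_N^\circ,$$
with constants independent of $N$ and of the $k_n$. The chain rule and (16) give
$$W_{N+1}\asymp W_N\lambda_N^{k_N}. \tag{17}$$

We claim that, for $x\in\bigcap_NP_N$,
$$W_N\lesssim\max_{\tau_N\le t\le\tau_{N+1}}\xi(x,t)\lesssim W_{N+1}. \tag{18}$$
Put $y=f^{\tau_N}x\in H_{2k_N}$. For the upper bound, write $t-\tau_N=2jp_N+v$, with $j\le k_N$ and $v\le2p_N$. By (15) and Lemma 2, the first $2jp_N$ steps contribute $\lesssim\lambda_N^j$, and the last $v$ contribute $\lesssim\Delta_N/|K_N|$. Now use (17).

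For the lower bound, choose $v<p_N$ with $|K_N(v)|=\Delta_N$. Since $y\in H_4$, it lies in the core of the cylinder with itinerary $G_N(0),\dots,G_N(v)$. Lemma 4(a,c) gives $|Df^v(y)|\gtrsim\Delta_N/|K_N|$. This proves (18).

Fix a large $s$. We choose the $k_n$ so that
$$sN\le\log_2W_N\le sN+s/2\qquad\text{for all }N. \tag{19}$$
This holds at $N=0$, where $P_0=G_0$. Suppose that it holds at $N$. The permitted increments of $\log_2W$ then form an interval of length $s/2$ inside $[s/2,3s/2]$. By (17), the increment is $k_N\log_2\lambda_N+O(1)$, and $\log_2\lambda_N\asymp1$. So at least $M=\lfloor s/C\rfloor$ values of $k_N$ are permitted, all in $[2,Cs]$. Keep exactly $M$ of them at every step.

The resulting Cantor set lies in $\mathcal B$, because its orbits enter every $E_n$. Since $2^N\lesssim\tau_N\lesssim s2^N$ for $N\ge1$, Eqs. (18) and (19) show that $\max_{t\le T}\xi(x,t)/T^s$ stays between two positive constants on this set. In particular, $\gamma=s$ there.

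At stage $N$ there are $M^N$ disjoint intervals $P_N^\circ$. Each has length $\Delta_N/W_N\ge\epsilon_s2^{-(s+C)N}$, for some $\epsilon_s>0$. Give each of them mass $M^{-N}$. An interval shorter than this lower bound meets at most two of them. By the mass distribution principle, the Cantor set has dimension at least
$$\frac{\log_2M}{s+C}=\frac{\log_2s+O(1)}{s}.$$
Together with (14), this proves the main result.

**Theorem 3.** *Let $\mathcal B$ be the basin of a doubling attractor. There is $s_0$ such that, for every $s\ge s_0$, both $\{x\in\mathcal B:\gamma(x)=s\}$ and $\{x\in\mathcal B:\gamma(x)\ge s\}$ have Hausdorff dimension*
$$\frac{\log_2s+O(1)}{s}=(1-q)\log_2\frac1{1-q}+O(1-q),\qquad q=1-\frac1s.$$
*The threshold $s_0$ and the error bound depend on $f$. The same formula holds for the set of points whose envelope $\max_{t\le T}\xi(x,t)$ stays within constant factors of $\exp_q(T)$ for all $T$.*

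### 3.4 Weak sensitivity and zero entropy

Let $f$ be an interval map of zero topological entropy. Every $\omega$-limit set is either a periodic orbit or lies in nested cycles of intervals of periods $2^n$ [19]. Maps of our class have no wandering intervals [15]. The lengths in these cycles therefore tend to zero, and every infinite $\omega$-limit set is a doubling attractor.

Distinct doubling attractors are disjoint, and each contains a critical point, so there are finitely many. Section 2.1 and (14) then bound the dimension of $\{\gamma\ge s\}$ in all of $X$ by $(\log_2s+C)/s$, for large $s$.

If instead the entropy is positive, there is an ergodic measure of entropy $h>0$. By Ruelle's inequality [20], its Lyapunov exponent is at least $h$, so $\gamma=\infty$ almost everywhere for this measure. A Bowen ball of order $t$ and radius $\epsilon$ contains the ball of radius $\epsilon\|f'\|_\infty^{-t}$. The Brin–Katok formula [21] therefore bounds the lower local dimension of the measure from below by $h/\ln\|f'\|_\infty>0$. We have proved:

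**Theorem 4.** *An interval map of our class has zero topological entropy if and only if $\dim_H\{x:\gamma(x)=\infty\}=0$. In that case there is a constant $C$ such that, for Lebesgue almost every $x$, $\xi(x,t)\le t^C$ for all large $t$.*

The table collects the behaviors obtained.

| Situation | Sensitivity |
|---|---|
| Convergence to a non-repelling cycle | bounded |
| On a doubling attractor or critical circle | $T^{1-1/\zeta}\lesssim\Xi(T)\lesssim T^C$ |
| Critical circle with $(\ln Q_n)/n\to\infty$ | $\Xi(T)=T^{2+o(1)}$, so $q=1/2$ |
| Basin of a doubling attractor | every $q\in[q_0,1)$, on a set of dimension (1) |
| Positive entropy | exponential on a set of positive dimension |

## 4. Final remarks

The two aperiodic routes share power law bounds on the attractor, but they differ as $q\to1$. On the critical circle, a single power bounds the sensitivity of every orbit. At a period doubling threshold, orbits can wait near the unstable cycles left by the cascade. At each doubling of time there are about $s$ ways to gain a factor of about $2^s$, which explains the ratio $(\log_2s)/s$.

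Intermittency enters the quasiperiodic route through Lemma 3. The index $1/2$ in Theorem 2 is the conjugate, under $q\mapsto2-q$, of the index $3/2$ of the tangent bifurcation [1].

The RG values of the exponent, about $1.32$ for the logistic map and $1.05$ for the cubic golden mean map [1], respect our lower bounds $1/2$ and $2/3$. We do not claim that these lower bounds are optimal. We have not determined $s_0$ or the bounded term in (1), and the noisy dynamics discussed in [1] is not treated here.
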